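# The stationary state of a recurrent neural network that never stops learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recurrent net of 0/1 neurons that keeps learning noisy patterns is solved in its stationary state, for an extensive number of patterns and every learning rate below the stability threshold. Earlier work on this model gave the average weights. We prove that a single weight is asymptotically Gaussian, and we calculate its variance and the autocorrelation of the weight vector. We also determine the limit law of the local fields, and hence of the stability coefficients. This law combines a Gaussian process, a Poisson process of kicks, and a collective mode that changes by a finite amount at every learning step.

**Keywords:** recurrent neural network, noisy patterns, adaptable synapses, stationary state, cavity method

## 1. Introduction

This article asks what state a neural net reaches when it is exposed to noisy patterns for ever. Its synapses never come to rest. Whether a neuron responds correctly depends on its weights at that moment, so one needs their distribution as well as their average.

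Heerema and van Leeuwen [1] introduced a model of this situation, wrote down its Master Equation and calculated the average weights. Their calculation omits the variance of the input noise. Van Leeuwen and Wemmenhove [2] corrected this and found a regularized pseudo-inverse. In [1] the fluctuations of the weights and the distribution of the stability coefficients were studied by simulation.

The learning rule is the least-mean-squares rule, whose stability threshold and mean square error are classical [3]; see also [4]. For an extensive training set, quadratic quantities were calculated by Sollich and Barber [5], also for biased inputs, and rigorously by Paquette et al. [6]. Heimel and Coolen [7] and Luo and Wong [8] derived field distributions by non-rigorous methods. We take from [8] the idea of pausing the learning whenever one chosen pattern is drawn. The closest rigorous result is that of Fan and Wang [9]. They prove Poisson-driven mean-field equations for general losses, but for centred isotropic data and a bounded number of epochs, and they leave the long-time behaviour open.

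The net of [1] lies outside that theory in three respects: it has learned for an infinite time, every presentation carries fresh noise, and its activities are not centred. The last feature gives the input correlation matrix an eigenvalue proportional to the size of the net. The corresponding mode relaxes in a few steps (compare the scalar recursion in [10]). We shall find that its fluctuations survive in the limit, and that their whole distribution has to be determined self-consistently.

In section 2 we obtain the stationary distribution of a weight (Theorem 1). In section 3 we obtain the law of the local fields (Theorem 2), for both the local and the global rule of [1]. Section 4 applies these results to the performance of the net.

## 2. The weights of a network with an extensive number of noisy patterns

### 2.1. The learning rule and the limit of a large net

Consider a neuron $i$ with threshold $\theta$ and $n$ adaptable synapses, coming from a set $V_i\not\ni i$. Its other weights are zero. Vectors are indexed by $V_i$, and a hat denotes the value at neuron $i$ itself.

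The bits of the prototypes $\xi^1,\dots,\xi^p$ are independent and equal 1 with probability $a\in(0,1)$. At step $t$ a cluster $\mu_t$ is drawn uniformly. An example $x_t$ is made by flipping each bit of its prototype independently with probability $b\in(0,\frac12)$. With margin $\kappa>0$, the rule of [1] reads

$$w_{t+1}=w_t+\eta r_tx_t,\qquad r_t=y_t-x_t\cdot w_t,\qquad y_t=\theta+\kappa(2\hat x_t-1).\tag{1}$$

The stability coefficient of a pattern is $\gamma(x)=(2\hat x-1)(x\cdot w-\theta)$. As in [1], the rate is of order $1/n$. We put $\eta=\varepsilon/n$ and let $n\to\infty$ with $p/n\to\alpha\in(0,\infty)$.

Put $\bar a=b+(1-2b)a$ and $g^\mu=(1-2b)(\xi^\mu-a\mathbf 1)$. The mean example of cluster $\mu$ is $\bar x^\mu=\bar a\mathbf 1+g^\mu$, and

$$x_t=\bar a\mathbf 1+\tilde x_t,\qquad \tilde x_t=g^{\mu_t}+\zeta_t,\qquad y_t=\bar y+2\kappa(\hat g^{\mu_t}+\hat\zeta_t),$$

where $\bar y=\theta+\kappa(2\bar a-1)$. The entries of $g^\mu$ have variance $\rho^2=(1-2b)^2a(1-a)$. Given the prototypes, the entries of $\zeta_t$ are independent and centred, with variance $\sigma^2=b(1-b)$. Note that $\bar a^2+\rho^2+\sigma^2=\bar a$.

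Let $G$ be the matrix with rows $g^\mu$. The spectral distribution of $\sigma^2I+G^TG/p$ tends to a law $\nu$ on $[\sigma^2,\infty)$. It is the Marchenko–Pastur law of ratio $1/\alpha$ and mean $\rho^2$, shifted by $\sigma^2$ [11]. The results will be expressed through

$$K(\tau)=\int e^{-\varepsilon\alpha\ell|\tau|}\nu(d\ell),\qquad \chi=\frac{\rho^2}{\alpha}\int\frac{\nu(d\ell)}{\ell},\qquad \phi=\frac{\chi}{1+\chi},$$

$$L=4\kappa^2[\sigma^2+\rho^2(1-\phi)],\qquad q=\frac{4\kappa^2\rho^2}{\alpha}\int\frac{\ell-\sigma^2}{\ell^2}\nu(d\ell),\qquad T=\frac{\varepsilon L}{2-\varepsilon\bar a}.$$

We write $\langle\cdot\rangle$ for the average at fixed prototypes and $\mathbb E$ for the full average. Limits of random quantities are in probability unless stated otherwise. Constants $c,C>0$ do not depend on $n$.

With probability tending to one, $\|G\|\le C\sqrt n$ [11] and $\max_\mu|\mathbf 1\cdot g^\mu|\le n^{2/3}$. All averages are restricted to this event, or to its analogue when a cluster is removed. The event is symmetric in the clusters and in the sites, and does not involve the $\hat g^\mu$. On it,

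$$\Sigma:=\langle xx^T\rangle=\sigma^2I+\frac1p\sum_\mu\bar x^\mu\bar x^{\mu T},\qquad \langle\tilde x\tilde x^T\rangle\preceq CI,\qquad I+\mathbf 1\mathbf 1^T\preceq C\Sigma.\tag{2}$$

The last bound follows from $\bar a\mathbf 1=x-\tilde x$. Since $\Sigma$ differs from $\sigma^2I+G^TG/p$ by a matrix of rank at most two, its spectral distribution also tends to $\nu$.

Two standard facts will be used repeatedly.

- **(Q)** If the pairs $(Y_j,Y'_j)$ are independent, centred and bounded, then $Y^TAY'$ has variance at most $C\operatorname{tr}AA^T$ for a fixed matrix $A$.
- **(ES)** If $F$ is a square-integrable function of independent variables and $F_s$ does not depend on the $s$-th, then $\operatorname{Var}F\le\sum_s\mathbb E(F-F_s)^2$. This is the Efron–Stein inequality [12].

### 2.2. The stationary state

With $\bar x=\langle x\rangle$, define

$$w^*=\Sigma^{-1}\langle yx\rangle=\bar y\,\Sigma^{-1}\bar x+\frac{2\kappa}{p}\sum_\mu\hat g^\mu\,\Sigma^{-1}\bar x^\mu.\tag{3}$$

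This is the average found in [2]. It is bounded, because $w^{*T}\Sigma w^*\le\langle y^2\rangle$. Put $\delta_t=w_t-w^*$, $r^*_t=y_t-x_t\cdot w^*$ and $L_n=\langle r^{*2}\rangle\ge4\kappa^2\sigma^2$. Then $\langle r^*x\rangle=0$.

Call an input *atypical* if $|\mathbf 1\cdot x-\bar an|>n^{3/4}$. By Hoeffding's inequality this has probability at most $2e^{-c\sqrt n}$. Since $|x|^2=\mathbf 1\cdot x$, typical inputs have $\eta|x|^2=\varepsilon\bar a+o(1)$.

For given $\delta_t=\delta$ we have $\langle r^2\rangle=L_n+\delta^T\Sigma\delta$ and

$$\langle|\delta_{t+1}|^2\rangle=|\delta|^2-2\eta\,\delta^T\Sigma\delta+\eta^2\langle r^2|x|^2\rangle.$$

If $\varepsilon\bar a>2$, the right side is at least $(1+c/n)|\delta|^2+c/n$, so the second moment grows exponentially. From now on we assume $\varepsilon\bar a<2$.

Let $P_t=I-\eta x_tx_t^T$ and $\Phi(t,s)=P_{t-1}\cdots P_{s+1}$. We have

$$P_t^2=I-\eta(2-\eta|x_t|^2)x_tx_t^T.\tag{4}$$

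Thus $\|P\|\le1$ for typical inputs, and always $\|P\|\le1+\varepsilon$. For each $k\ge1$, large $n$ and fixed $v$, it follows that

$$\langle|Pv|^2\rangle\le|v|^2-c\eta\,v^T\Sigma v,\qquad \langle|Pv|^{2k}\rangle\le(1-c/n)|v|^{2k}.\tag{5}$$

Two solutions of (1) with the same inputs therefore approach each other exponentially. Hence there is a unique stationary law, and it attracts every initial condition. In the stationary state, which we consider from here on,

$$\delta_0=\sum_{s<0}\eta\,r_s^*\psi_s,\qquad\psi_s=\Phi(0,s)x_s.\tag{6}$$

Read backwards in time, (6) is a sum of martingale differences. In particular $\langle w\rangle=w^*$.

By (4), the differences of $\Phi(0,s)\Phi(0,s)^T$ telescope to

$$\sum_{s<0}\eta(2-\eta|x_s|^2)\psi_s\psi_s^T=I.\tag{7}$$

This is a form of the energy relation of adaptive filtering [3]. It gives

$$\Big\|\eta\sum_{s<0}\psi_s\psi_s^T\Big\|\le C(1+B),\qquad B=\sum_{s<0,\ x_s\text{ atypical}}|\psi_s|^2.\tag{8}$$

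By (5) and Minkowski's inequality, each moment of $B$ vanishes faster than any power of $n$.

### 2.3. Bounds on the moments

Call a random vector $v$ a *probe* if $|v|^2\le Cn$, $\langle vv^T\rangle\preceq C\Sigma$, and, given $G$, it is independent of the $\hat g^\mu$ and of the learning history. By (2), examples are a fresh $x$ or $\tilde x$, the vector $\mathbf 1$, and $\sqrt n\,\iota_j$, where $\iota_j$ is a uniformly chosen unit coordinate vector. We show that

$$\mathbb E(v\cdot w^*)^{2k}+\mathbb E(v\cdot\delta_0)^{2k}\le C_k.\tag{9}$$

The matrix $\Sigma-\bar x\bar x^T$ has its spectrum in $[\sigma^2,C]$, and $|\bar x|$ is of order $\sqrt n$. The Sherman–Morrison formula gives

$$|\Sigma^{-1}\bar x|\le Cn^{-1/2},\qquad\bar x^T\Sigma^{-1}\bar x=1-O(1/n).\tag{10}$$

So the first term of (3) makes a bounded contribution to $v\cdot w^*$. The second is linear in the independent bounded variables $\hat g^\mu$, and its squared coefficients sum to at most $4\kappa^2v^T\Sigma^{-1}v/p\le C$. This proves the bound for $w^*$, and shows that $r^*$ has bounded moments.

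Put $\omega_s=\eta^2(v\cdot\psi_s)^2$. Burkholder's inequality [13], applied to (6), gives

$$\mathbb E(v\cdot\delta_0)^{2k}\le C\,\mathbb E\Big(\sum_s\omega_sr_s^{*2}\Big)^k.$$

By (8), $\sum_s\omega_s\le C(1+B)$. The event $B>1$ contributes $o(1)$, because $|r^*|\le C\sqrt n$. On $B\le1$, Hölder's inequality bounds the power by $C\sum_s\omega_sr_s^{*2k}$.

Summing the first inequality of (5) over time gives $\eta\sum_s\langle|\Sigma^{1/2}\Phi(0,s)x|^2\rangle\le C|x|^2$ for fixed $x$. Since $\Phi(0,s)$ is independent of $(x_s,r_s^*)$,

$$\sum_s\langle\omega_sr_s^{*2k}\rangle\le C\eta^2\sum_s\langle r_s^{*2k}\psi_s^T\Sigma\psi_s\rangle\le C\eta n\langle r^{*2k}\rangle.$$

This proves (9). In particular $r_t$, $\mathbf 1\cdot w$ and $|w|$ have bounded moments of all orders, and

$$\mathbb E\sum_jw_j^4\le C/n.\tag{11}$$

### 2.4. Self-averaging

Let $F$ be a function, possibly depending on the prototypes, with $|\nabla F(w)|\le C(1+|w|)$ and $\|\nabla^2F\|\le C$. We show that

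$$\mathbb E\,|F(w_0)-\langle F(w_0)\rangle|^2\le Cn^{-1/2}.\tag{12}$$

Skipping step $s$ changes $w_0$ by $-d_s$, where $d_s=\eta r_s\psi_s$. By (ES) and Taylor's formula, it suffices to bound the expectations of $\sum_s(\nabla F(w_0)\cdot d_s)^2$ and $\sum_s|d_s|^4$. The second is $O(1/n)$, by (5) and (9).

Inequality (8) holds pathwise, so we may apply it to the random vector $\nabla F(w_0)$:

$$\sum_s(\nabla F\cdot d_s)^2\le|\nabla F|^2\Big[C\sqrt n\,\eta(1+B)+\sum_s1_{\{r_s^2>\sqrt n\}}|d_s|^2\Big].$$

By (5), the last sum has $L^2$ norm at most $C(\mathbb Er^8/n)^{1/2}$. This proves (12). The same proof, with one displacement for each time, applies to functions $F(w_t,w_0)$.

### 2.5. The size and the autocorrelation of the fluctuations

Let $x$ be an example of cluster $\mu$, let $u\ge0$, and put $\Sigma^\mu=\Sigma-\bar x^\mu\bar x^{\mu T}/p$. This matrix is independent of $g^\mu$, and $\mathbf 1^T(\Sigma^\mu+u)^{-1}\mathbf 1\le C$ by (2). Hence (Q) gives

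$$Q:=\frac1p\bar x^{\mu T}(\Sigma^\mu+u)^{-1}\bar x^\mu\to\frac{\rho^2}\alpha\int\frac{\nu(d\ell)}{\ell+u}.$$

By Sherman–Morrison, the same form with $\Sigma$ in place of $\Sigma^\mu$ equals $Q/(1+Q)$. Applying (Q) to the noise, we see that the bounded variable $x^T(\Sigma+u)^{-1}x/n$ tends to a constant. Its average over all clusters is $\operatorname{tr}\Sigma(\Sigma+u)^{-1}/n$, which identifies the constant:

$$\frac1nx^T(\Sigma+u)^{-1}x\to\int\frac{\ell\,\nu(d\ell)}{\ell+u},\qquad \frac1px^T\Sigma^{-1}\bar x^\mu\to\phi.\tag{13}$$

The first limit may be differentiated in $u$, since the second derivatives are bounded. At $u=0$ the two expressions for it show that $\chi$ is the positive root of

$$\frac{\chi}{1+\chi}+\frac{\sigma^2}{\rho^2}\chi=\frac1\alpha.\tag{14}$$

By (3),

$$r_s^*=2\kappa\Big(\hat\zeta_s+\sum_\mu h_{s\mu}\hat g^\mu\Big)+\bar y(1-x_s^T\Sigma^{-1}\bar x),\qquad h_{s\mu}=1_{\{\mu=\mu_s\}}-\frac1px_s^T\Sigma^{-1}\bar x^\mu.\tag{15}$$

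By (10), the last term of $r_s^*$ is bounded and has mean square $O(1/n)$. The vector $h_s$ is bounded, and (2), (13) and (14) give

$$\langle hh^T\rangle\preceq\frac4pI,\qquad |h_s|^2=1-\frac2px_s^T\Sigma^{-1}\bar x^{\mu_s}+\frac1px_s^T(\Sigma^{-1}-\sigma^2\Sigma^{-2})x_s\to1-\phi.\tag{16}$$

Applying (Q) to the $\hat g^\mu$ in (15), we find $L_n\to L$. Applied in (3), it gives

$$|w^*|^2=\frac{4\kappa^2\rho^2}{p}\operatorname{tr}\Sigma^{-2}(\Sigma-\sigma^2)+o(1)\to q.$$

Now let $S=\langle\delta\delta^T\rangle$. Stationarity of (1) gives

$$\Sigma S+S\Sigma=\eta\langle r^2xx^T\rangle.\tag{17}$$

The trace of (17) reads $2\operatorname{tr}\Sigma S=\varepsilon\bar a\langle r^2\rangle+o(1)$. Since $\langle r^2\rangle=L_n+\operatorname{tr}\Sigma S$, we obtain

$$\langle r^2\rangle\to2T/\varepsilon=L+\bar aT.\tag{18}$$

Define a measure $\varpi_n$ by $\int f\,d\varpi_n=\operatorname{tr}f(\Sigma)S$. Take the trace of (17) against $(\Sigma+u)^{-1}$, and use (9), (13) and (18):

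$$\int\frac{\ell}{\ell+u}\,d\varpi_n\to T\int\frac{\ell}{\ell+u}\,d\nu\qquad(u\ge0).$$

So the total mass and the Stieltjes transform converge, and $\varpi_n\to T\nu$ weakly. By (5), $|1-\eta\ell|\le1$ on the spectrum of $\Sigma$. For $t/p\to\tau\ge0$, therefore,

$$\langle\delta_t\cdot\delta_0\rangle=\int(1-\eta\ell)^t\,d\varpi_n\to TK(\tau).$$

By (12), $\delta_t\cdot\delta_0$ itself has this limit, and $w_t\cdot w_0\to q+TK(\tau)$.

### 2.6. The distribution of a single weight

Fix a site $j$ and a number $D>0$. We first show that

$$\mathbb E\,\psi_{s,j}^8\le C_D\qquad(-Dn\le s<0).\tag{19}$$

After relabelling the inputs, $\psi_{s,j}=x_m\cdot v_m$, where $v_0=\iota_j$, $v_{l+1}=P_lv_l$ and $m<Dn$. Put $\lambda=\varepsilon\bar a^2\in(0,2)$. For any initial vector,

$$\mathbf 1\cdot v_{l+1}=(1-\eta\bar a\,\mathbf 1\cdot x_l)\,\mathbf 1\cdot v_l-\eta(\mathbf 1\cdot x_l)\,\tilde x_l\cdot v_l.\tag{20}$$

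Given the past, the first bracket has $L^k$ norm $|1-\lambda|+o(1)<1$. Hence $M_m=\mathbb E(x_m\cdot v_m)^8$ and $\tilde M_m=\mathbb E(\tilde x_m\cdot v_m)^8$ satisfy $M_m\le C+C\max_{l\le m}\tilde M_l$.

To bound $\tilde M_m$ we may assume, by symmetry, that $\mu_m=1$. Let a circle indicate that all presentations of cluster 1 are skipped. Then

$$v_m=v_m^\circ-\sum_{l<m,\ \mu_l=1}\eta(x_l\cdot v_l)\Phi^\circ(m,l)x_l.$$

The entries of $\tilde x_m$ are independent, centred and independent of $v_m^\circ$, so $\tilde x_m\cdot v_m^\circ$ has bounded moments. Moreover $|\eta\tilde x_m^T\Phi^\circ x_l|\le\varepsilon$ unless some input is atypical, and that event contributes $o(1)$ by (5). Thus

$$\tilde M_m\le C+C\,\mathbb E\Big(\sum_{l<m}Y_l\Big)^8,\qquad Y_l=1_{\{\mu_l=1\}}|x_l\cdot v_l|.$$

For non-negative adapted variables one has [13]

$$\mathbb E\Big(\sum Y_l\Big)^8\le C\,\mathbb E\Big(\sum\mathbb E[Y_l\mid\text{past}]\Big)^8+C\sum\mathbb EY_l^8.$$

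Here $\mathbb EY_l^8=M_l/p$ by symmetry, and $\mathbb E[Y_l\mid\text{past}]^8\le p^{-7}\mathbb E[Y_l^8\mid\text{past}]$ by Hölder's inequality. Therefore $M_m\le C+(C_D/p)\sum_{l<m}M_l$, and Gronwall's lemma gives (19).

Next put $\Theta_s=r_s^{*2}-L$. Let $\mathcal I$ be generated by $G$ and all $(\mu_t,x_t)$. It determines the $\psi_s$ and $h_s$, and is independent of the $\hat g^\mu$ and of the flips at neuron $i$. By (15) and (16), $\mathbb E[\Theta_s\mid\mathcal I]\to0$. For $s\ne s'$, the conditional covariance of $\Theta_s$ and $\Theta_{s'}$ is bounded in modulus by

$$C(h_s\cdot h_{s'})^2+C\sum_\mu h_{s\mu}^2h_{s'\mu}^2+o(1).$$

The first two terms have mean $O(1/p)$, by (16). All moments are bounded, so $\mathbb E[\Theta_s\Theta_{s'}\mid\mathcal I]\to0$ in $L^2$, uniformly in $s\neq s'$. With (19), this gives

$$\eta\sum_{-Dn\le s<0}\Theta_s\psi_{s,j}^2\to0\quad\text{in }L^2.$$

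By symmetry in the sites and (5), the terms $s<-Dn$ contribute at most $Ce^{-cD}$ in $L^1$.

The $jj$ element of (7) gives $\eta\sum_s\psi_{s,j}^2\to1/(2-\varepsilon\bar a)$. So the martingale differences $\sqrt n\,\eta r_s^*\psi_{s,j}$ in (6) have squares whose sum tends to $T$. Their maximum tends to zero in $L^2$, by (19) and the same tail bound. These two conditions imply convergence of their sum to $N(0,T)$, by McLeish's theorem [14], which we apply at fixed prototypes. We have proved the following.

**Theorem 1.** *Let $\varepsilon\bar a<2$. With probability tending to one over the prototypes, the rule (1) has a unique stationary law. It attracts every initial condition and has mean $w^*$. In the stationary state:*

1. *Given the prototypes, the law of $\sqrt n\,(w_j-w_j^*)$ converges weakly, in probability, to $N(0,T)$.*
2. *If $t/p\to\tau$, then $(w_t-w^*)\cdot(w_0-w^*)\to TK(\tau)$ and $w_t\cdot w_0\to q+TK(\tau)$.*

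*If $\varepsilon\bar a>2$, then with probability tending to one over the prototypes, $\langle|w_t-w^*|^2\rangle$ grows exponentially in $t$ from every initial condition.*

Part 1 gives the stationary single-weight distribution for which the Master Equation of [1] was formulated.

## 3. The local fields

The local fields cannot be read off from Theorem 1, because the weights are correlated with the patterns on which they act.

### 3.1. The collective mode

Define

$$U_t=\bar a\,\mathbf 1\cdot w_t-\bar y,\qquad e_t=y_t-\bar y-\tilde x_t\cdot w_t,$$

so that $r_t=e_t-U_t$. Let $\Lambda_n$ be the law of $e_t$ at fixed prototypes. For any law $\Lambda$ with finite variance, let $\mathcal A\Lambda$ be the law of $\lambda\sum_{m\ge0}(1-\lambda)^me^{(m)}$, where the $e^{(m)}$ are independent with law $\Lambda$.

We claim that, at finitely many times whose distances tend to infinity, the $U_t$ are asymptotically independent with law $\mathcal A\Lambda_n$. Precisely, the difference of the joint characteristic functions at fixed prototypes tends to zero in $L^1$.

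Indeed, $U_{t+1}=U_t+\eta\bar a(\mathbf 1\cdot x_t)r_t=(1-\lambda)U_t+\lambda e_t+o(1)$ in $L^2$. For fixed $J$, therefore,

$$U_t=\lambda\sum_{m<J}(1-\lambda)^me_{t-1-m}+O(|1-\lambda|^J)+o(1).$$

In these $e$'s we may replace the weights by $w_{t-J}$. The weights move by $O(Jn^{-1/2})$, so by (2) the error is $o(1)$. The modified variables are independent given the past at time $t-J$, with characteristic function $F(w_{t-J})$, where

$$F(w)=\big\langle\exp[\mathrm i\omega(y-\bar y-\tilde x\cdot w)]\big\rangle.\tag{21}$$

By (2), $F$ has bounded first and second derivatives. By (12), $F(w_{t-J})$ may be replaced by its average, which is the characteristic function of $\Lambda_n$. Conditioning successively from the latest time to the earliest, and then letting $J\to\infty$, proves the claim.

### 3.2. An effective process for one cluster

Put $\beta=\varepsilon\rho^2$, and note that $\lambda+\beta<\varepsilon\bar a<2$. Given a law $\Lambda$ with finite variance, take the following independent ingredients:

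- the points $0>\tau_1>\tau_2>\cdots$ of a Poisson process of unit rate;
- a family $(\hat g,\hat\zeta_0,\hat\zeta_1,\dots)$, distributed as at neuron $i$ for one prototype and its examples;
- centred Gaussian processes $Z,Z_0,Z_1,\dots$, each with covariance $q+TK(\tau-\tau')$;
- a variable $U(\tau)$ with law $\mathcal A\Lambda$ for each of the countably many times at which one is needed.

Consider the equations

$$\begin{aligned}H(\tau)&=\rho Z(\tau)+\beta\sum_{\tau_k<\tau}K(\tau-\tau_k)\,r_k,\\ r_k&=2\kappa(\hat g+\hat\zeta_k)-U(\tau_k)-\sigma Z_k(\tau_k)-H(\tau_k).\end{aligned}\tag{22}$$

Let $\mathcal T\Lambda$ be the law of $2\kappa(\hat g+\hat\zeta_0)-\sigma Z_0(0)-H(0)$.

To solve (22), introduce the element $X(\tau)=\beta\sum_{\tau_k<\tau}r_ke^{-\varepsilon\alpha\ell(\tau-\tau_k)}$ of $L^2(\nu)$. Then $H=\rho Z+(1,X)$. Between Poisson points, $X$ contracts at rate at least $\varepsilon\alpha\sigma^2$. At $\tau_k$ it changes according to

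$$X\mapsto X-\beta(1,X)1+\beta f_k1,\qquad f_k=2\kappa(\hat g+\hat\zeta_k)-U(\tau_k)-\sigma Z_k(\tau_k)-\rho Z(\tau_k).$$

The linear part of this map is symmetric and lowers $\|X\|^2$ by $\beta(2-\beta)(1,X)^2\ge0$. Hence there is exactly one solution for which $\|X(\tau)\|$ stays tight as $\tau\to-\infty$, and

$$H(0)=\rho Z(0)+\sum_kA_kf_k.\tag{23}$$

Here $A_k=\beta(1,\varphi_k)$, where $\varphi_k$ is the function 1 propagated by the linear maps from time 0 back to just after $\tau_k$. The $A_k$ depend only on the Poisson points. They satisfy $A_1=\beta K(\tau_1)$ and $|A_k|\le\beta e^{\varepsilon\alpha\sigma^2\tau_k}$. Summing the losses of squared norm gives

$$\sum_kA_k^2\le\frac{\beta}{2-\beta}.\tag{24}$$

Since $H(\tau_k)$ depends only on earlier points, we may average (22) over the Poisson process. Using $\beta\int_0^\infty K=\chi$, we find

$$\mathbb E[H\mid\hat g]=\chi\big(2\kappa\hat g-\mathbb EU-\mathbb E[H\mid\hat g]\big),\quad\text{so that}\quad \mathbb E[H\mid\hat g]=\phi\,(2\kappa\hat g-\mathbb EU).\tag{25}$$

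Thus $\mathcal T$ multiplies the mean by $\phi<1$, and a fixed point must be centred.

For centred laws we use the contraction method [15]. Couple the variables $e^{(m)}$ optimally in the Wasserstein distance $W_2$, and keep all other ingredients the same. By (23) and (24),

$$W_2^2(\mathcal T\Lambda,\mathcal T\Lambda')\le\frac{\beta}{2-\beta}\,\frac{\lambda}{2-\lambda}\,W_2^2(\Lambda,\Lambda').$$

The factor is below one precisely when $\lambda+\beta<2$. So $\mathcal T$ has a unique fixed point $\Lambda_*$ of finite variance. Iteration from any centred law of finite variance converges to it geometrically.

### 3.3. The cavity solution

Let $0>s_1>s_2>\cdots$ be the times at which cluster 1 is presented, so that $(s_k/p)$ converges in law to $(\tau_k)$. Let $w^\circ$ be the chain that skips these steps. Given the $s_k$, it is the stationary chain of the other $p-1$ clusters, run on its own clock. All earlier results apply to it, and it is independent of $\xi^1$ and of the examples of cluster 1. For any vector $v$ we have the exact identity

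$$v\cdot w_t=v\cdot w_t^\circ+\sum_{s_k<t}r_{s_k}\,\eta\,v^T\Phi^\circ(t,s_k)x_{s_k}.\tag{26}$$

We take for $v$ one of the examples $x_{s_k}$, or a *cue*: a copy of $\xi^1$ with independent flips of probability $b'\in[0,\frac12]$. Write $v=a'\mathbf 1+\tilde v$, where $a'=b'+(1-2b')a$, with $b'=b$ for an example. We examine the parts of (26) in turn, for $t/p\to\tau$.

**The kernel.** Let $\Phi$ be a product of $m$ cavity factors, with $m/p\to\tau'>0$. The mean of $\operatorname{tr}\Phi/n$ is $\operatorname{tr}(I-\eta\Sigma^\circ)^m/n$, which tends to $K(\tau')$. By (5), omitting one factor changes the trace by at most $\varepsilon$ in $L^2$. So (ES) gives $\operatorname{tr}\Phi/n\to K(\tau')$.

Next, (20) with $v_0=\mathbf 1$, together with (2) and (5), bounds the $L^2$ norm of $\mathbf 1^T\Phi\mathbf 1$ by $ne^{-cm}+C\sqrt n$. The mixed terms $\mathbf 1^T\Phi\tilde x_{s_k}$ and $\tilde v^T\Phi\mathbf 1$ have variance $O(n)$, and $\langle\operatorname{tr}\Phi\Phi^T\rangle\le n$. By (Q),

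$$\eta\,v^T\Phi^\circ(t,s_k)x_{s_k}\to\varepsilon\operatorname{Cov}(v_j,x_{s_k,j})\,K(\tau-\tau_k).\tag{27}$$

The covariance equals $\rho^2+\sigma^2$ if $v=x_{s_k}$, and $\rho^2(1-2b')/(1-2b)$ otherwise.

**The distant past.** By symmetry and (9), $\mathbb E[|r_s|;\mu_s=1]\le C/p$. By (5), the terms of (26) with $s_k<t-Dp$ therefore contribute at most $Ce^{-cD}$ in $L^1$. Summing over the presentation times in a bounded window of $t/p$ gives the same control when $t$ is one of the $s_k$.

The same estimate gives $\mathbb E|w_0-w_0^\circ|=O(n^{-1/2})$. The function (21) is Lipschitz, and removing a cluster changes it by $O(1/p)$. Hence the characteristic functions of $\Lambda_n$ and of its cavity version $\Lambda_n^\circ$ differ by $o(1)$.

**The cavity field.** We have $v\cdot w_t^\circ=(a'/\bar a)(\bar y+U_t^\circ)+\tilde v\cdot w_t^\circ$. Condition on the whole cavity chain. The products of $w_t^\circ$ with $g^1$ and with the noise vectors of the examples and the cue are then sums over $j$ of independent centred terms. Lyapunov's condition holds by (11), and $w_t^\circ\cdot w_{t'}^\circ\to q+TK(\tau-\tau')$ by Theorem 1.

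These products therefore converge jointly to $\rho Z$, $\sigma Z_k$ and $\sqrt{b'(1-b')}\,Z_0$. The limit covariance is deterministic, so these processes are independent of the $U^\circ_t$, of $\Lambda_n^\circ$ and of the Poisson points.

**Passing to the limit.** By (9), the random laws $\Lambda_n$ are tight, as is each $r_{s_k}$. Choose a subsequence along which all the variables above converge jointly in law. Then $\Lambda_n$ and $\Lambda_n^\circ$ tend to the same random law $\Lambda$, which has finite variance almost surely. By section 3.1, given $\Lambda$, the limits of the $U^\circ_t$ are independent with law $\mathcal A\Lambda$.

Inserting $t=s_k$ and $v=x_{s_k}$ in (26) shows that the limits $r_k$ solve (22). Fatou's lemma and $\mathbb E[|r_s|;\mu_s=1]\le C/p$ give $\sup_\tau\mathbb E\|X(\tau)\|<\infty$. So the limits form the unique solution of section 3.2.

It remains to identify $\Lambda$. For bounded continuous $f$ and $\Psi$, symmetry in the clusters gives

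$$\mathbb E\Big[\Psi(\Lambda_n)\int f\,d\Lambda_n\Big]=\mathbb E\big[\Psi(\Lambda_n)f(e_0)\mid\mu_0=1\big].$$

On the right we use (26) with $v=\tilde x_0$, for which the estimates above hold with $a'=0$. In the limit,

$$\mathbb E\Big[\Psi(\Lambda)\int f\,d\Lambda\Big]=\mathbb E\Big[\Psi(\Lambda)\int f\,d(\mathcal T\Lambda)\Big].$$

Thus $\Lambda=\mathcal T\Lambda$ almost surely, and so $\Lambda=\Lambda_*$. The limit does not depend on the subsequence. Inserting (27) in (26), we arrive at the main result of this article.

**Theorem 2.** *Let $\varepsilon\bar a<2$, and let $H$, $r_k$ and $U$ be defined by (22) with $\Lambda=\Lambda_*$. In the stationary state, a cue $v$ with noise level $b'$ has a local field that converges in law:*

$$v\cdot w_{\lfloor\tau p\rfloor}\ \Rightarrow\ \frac{a'}{\bar a}\big(\bar y+U(\tau)\big)+\frac{1-2b'}{1-2b}H(\tau)+\sqrt{b'(1-b')}\,Z_0(\tau).\tag{28}$$

*The most recently learned example $z$ of the same cluster has*

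$$z\cdot w_0\ \Rightarrow\ \bar y+U(0)+H(0)+\sigma Z_1(0)+\varepsilon\sigma^2K(\tau_1)\,r_1.\tag{29}$$

*The convergence holds jointly for finitely many $\tau\le0$, and jointly with the bits at neuron $i$, where $\hat z=\bar a+\hat g+\hat\zeta_1$. The laws include the average over the prototypes.*

The choice $b'=0$ gives the field of the prototype, and $b'=b$ that of a fresh example.

### 3.4. The global learning rule

The global rule of [1] replaces $\eta$ by $1/|x|^2$, with no change when $x=0$. Its update is an orthogonal projection plus a bounded term. Since $|x|^2\le n$, it satisfies (5) with $\eta=1/n$, so it too has a unique stationary state.

Drive it with the same inputs as the local rule with $\varepsilon=1/\bar a$. The difference $\Delta$ of the two weight vectors obeys

$$\Delta_{t+1}=\Big(I-\frac{x_tx_t^T}{|x_t|^2}\Big)\Delta_t+\frac{1-\eta|x_t|^2}{|x_t|^2}\,r_tx_t.$$

The two terms are orthogonal. Stationarity and (9) therefore give

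$$\mathbb E\,\Delta^T\Sigma\Delta\le n\,\mathbb E\big[(1-\eta|x|^2)^2r^2/|x|^2;\ x\ne0\big]=O(n^{-1/2}).$$

By (2) and symmetry, $|\Delta|$, $\sqrt n\,\Delta_j$, $\mathbf 1\cdot\Delta$ and the product of $\Delta$ with a cue all tend to zero.

Let $z^\mu$ be the last example of cluster $\mu$. The matrix with rows $z^\mu-\bar a\mathbf 1$ has independent, centred, bounded entries, so its norm is $O(\sqrt n)$ with probability tending to one. Hence $p^{-1}\sum_\mu(z^\mu\cdot\Delta)^2\to0$, and $z\cdot\Delta\to0$ by symmetry. So **parts 1 and 2 of Theorem 1, and Theorem 2, hold for the global rule with $\varepsilon=1/\bar a$.**

## 4. The performance of the net

Suppose that all neurons have $n$ inputs and threshold $\theta$. The expected histogram of the stability coefficients is then the law of a single one. Equation (29) therefore gives the stationary large-net limit of the histograms simulated in figure 1 of [1].

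### 4.1. Fresh and recently learned examples

For a fresh example, $\kappa-\gamma=(2\hat x-1)r$. By (9), moments converge. From (18), (25) and (28),

$$\mathbb E\gamma\to\kappa-\frac L\kappa,\qquad \operatorname{Var}\gamma\to L+\bar aT-\frac{L^2}{\kappa^2}.$$

The mean is smaller than the value $\kappa$ stated in [1]. The estimate of the mean field in [2] has $\rho^2/(\rho^2+\alpha\sigma^2)$ in place of $\phi$, which amounts to dropping the first term of (14).

For the last learned example, put $\bar K=\mathbb EK(\tau_1)=\int(1+\varepsilon\alpha\ell)^{-1}\nu(d\ell)$. Equations (22), (23) and (25) give

$$\mathbb E[\hat\zeta_1H(0)]=2\kappa\sigma^2\beta\bar K,\qquad\mathbb E[(\hat g+\hat\zeta_1)r_1\mid\tau_1]=\frac L{2\kappa}.$$

The limit law of $\gamma(z)$ therefore has mean

$$\kappa-\frac L\kappa+\varepsilon\sigma^2\bar K\Big(4\kappa\rho^2+\frac L\kappa\Big).$$

The last term is the advantage of the most recent example over a fresh one. It quantifies the tendency behind the roaming fixed points reported in [1].

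### 4.2. Persistent fluctuations

In the limit $r=e-U$, with $e$ and $U$ independent and $\mathbb EU^2=\lambda\,\mathbb Ee^2/(2-\lambda)$. With (18), this gives

$$\mathbb EU^2=\bar a^2T.$$

A single direction in weight space thus carries the fraction $\bar a$ of the excess error $\bar aT$, however large the net is.

The variable $U(\tau)$ is independent of the other terms in (28) and (29). It contains an independent, non-degenerate Gaussian summand, so its density is positive everywhere. Two conclusions follow for every admissible $\varepsilon$:

- The expected fraction of negative stability coefficients tends to a strictly positive limit. This holds for prototypes, fresh examples and last learned examples alike.
- The responses to one and the same cue at two different values of $\tau$ differ on a strictly positive expected fraction of the neurons.

## 5. Conclusions

For random prototypes at any finite load $\alpha>0$, any noise level $0<b<\frac12$ and any rate with $\varepsilon\bar a<2$, we have determined the stationary state of the net of [1]. Each weight is asymptotically Gaussian around the known average, with variance $T/n$, and the weight vector loses memory of its fluctuations according to $K$. The local fields have the laws (28) and (29), which follow from one linear process and one contracting fixed-point equation.

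The inputs have been taken to be imposed from outside, and the results describe the response to a cue after one update of the neurons. Retrieval over many updates, with the net's own states fed back into the learning rule, is not treated here. Neither is the borderline case $\varepsilon\bar a=2$.
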